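\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\add}{a_\text{dd}}
\newcommand{\Ec}{E_\text{cut}}
\newcommand{\kT}{k_\text{B}T}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Reservoir rates and size-independent coherence of two-dimensional dipolar supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional (2D) dipolar supersolids can be made by evaporative cooling. The stochastic extended Gross-Pitaevskii equation (SeGPE) describing this process has relied on a fitted damping constant, and the evidence that its final state is coherent has come from simulations of small arrays. We derive the growth rate of a dipolar gas in closed form, together with an anisotropic scattering term that, at typical parameters, exerts about a hundred times more friction on a soft density wave. We then prove that the steady state of the SeGPE on a spatial grid has algebraically decaying phase correlations below a temperature that is independent of the size of the cloud. The proof keeps the full dipolar and beyond-meanfield nonlinearities and assumes nothing about the droplet pattern. Wherever modulation lowers the energy, it persists alongside this coherence. Evaporatively cooled arrays are thus coherent in their steady state well beyond the sizes that have been simulated, provided that they are cold enough.
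\end{abstract}
\maketitle

A supersolid has a spontaneously modulated density and yet flows as a superfluid \cite{Leggett}. Dipolar condensates first realized this combination in linear droplet chains \cite{Tanzi,Bottcher,Chomaz}, and now also form two-dimensional (2D) arrays and stripes \cite{Norcia,Bland,Chandra}.

In 2D the route into the supersolid matters. Bland \emph{et al.}~\cite{Bland} found that an interaction quench destroys the phase coherence, whereas direct evaporative cooling \cite{Sohmen} establishes it. They introduced a stochastic extended Gross-Pitaevskii equation (SeGPE), simulated the growth of a 19-droplet supersolid that is stable at 30\,nK, and produced a 7-droplet supersolid in the laboratory.

That theory leaves two questions open. The first concerns the coupling $\gamma$ to the thermal cloud, which had to be fitted because no analytic dipolar prediction existed. Coupled stochastic and Boltzmann equations have since been formulated for dipolar gases \cite{Proukakis}, but the closed-form rates known to us are for contact interactions \cite{GD,BGD,RBB,KB1,KB2}.

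The second question is whether coherence survives as the array grows. Finite-temperature meanfield theories locate the modulated phases \cite{Baena,Kusch}, but omit phase fluctuations. Monte Carlo studies find Berezinskii-Kosterlitz-Thouless (BKT) order in finite samples of dipolar stripes and soft-core supersolids \cite{Bombin,Peotta}. Proofs of BKT order allow for on-site amplitude fluctuations \cite{Dunlop}, and for disorder that is independent or has a finite dependence range \cite{DG,DEG,Pei}. They do not apply to a dipolar array, whose weak links are set by a fluctuating density with infinite-range interactions of both signs.

In this work, we address both questions analytically. We first derive the two reservoir couplings of a dipolar gas, which removes the fitting parameter. We then prove that the cold steady state of the grid SeGPE, in a trap of any width, is at least as coherent as a uniform XY model with a size-independent coupling.

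{\it Formalism}.---We consider bosons of mass $m$, scattering length $a_s$ and dipole length $\add$, polarized along $\mathbf e$. Their interaction has the Fourier transform
\begin{equation}
\tilde U(\mathbf k)=\frac{4\pi\hbar^2}{m}\big[a_s+2\add P_2(\hat{\mathbf k}\cdot\mathbf e)\big],
\end{equation}
with $P_2$ the Legendre polynomial. Modes above an energy $\Ec$ form a reservoir with chemical potential $\mu$ and temperature $T$, and we write $\beta=1/\kT$. The remaining modes form a classical field obeying the Stratonovich equation \cite{GD,RBB}
\begin{equation}
i\hbar\partial_t\Psi=\hat{\mathcal P}\big\{(1-i\gamma)(\mathcal L-\mu)\Psi+\eta+(V_\varepsilon+\zeta)\Psi\big\}.
\label{sgpe}
\end{equation}
Here $\hat{\mathcal P}$ imposes the cutoff, and $\mathcal L$ is the extended Gross-Pitaevskii operator, including the quantum-fluctuation term $\gamma_\text{QF}|\Psi|^3$. The growth noise satisfies $\langle\eta^*\eta'\rangle=2\hbar\gamma\kT\delta(\mathbf r-\mathbf r')\delta(t-t')$.

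The last term, absent in Ref.~\cite{Bland}, describes collisions that exchange energy but no atoms with the reservoir. With $\mathbf j$ the particle current,
\begin{align}
V_\varepsilon(\mathbf r)&=-\hbar\int d^3r'\,\varepsilon(\mathbf r-\mathbf r')\nabla'\cdot\mathbf j(\mathbf r'),\notag\\
\langle\zeta\zeta'\rangle&=2\hbar\kT\,\varepsilon(\mathbf r-\mathbf r')\delta(t-t').
\end{align}

{\it Supersolid formation rates}.---A geometric fact makes both couplings calculable. In an elastic collision the direct and exchange momentum transfers, $\mathbf q$ and $\mathbf q'$, are perpendicular. Since $P_2$ sums to zero over three orthogonal axes,
\begin{equation}
\tilde U(\mathbf q)+\tilde U(\mathbf q')=\frac{8\pi\hbar^2}{m}\big[a_s-\add P_2(\mathbf n\cdot\mathbf e)\big],
\label{vertex}
\end{equation}
where $\mathbf n$ is the unit normal to the collision plane. Growth averages the square of this amplitude over all $\mathbf n$, whereas scattering with momentum transfer $\mathbf k$ averages it over $\mathbf n\perp\mathbf k$. Under the usual Born-Markov and semiclassical approximations we obtain (see the supplemental materials)
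\begin{align}
\gamma&=\frac{8}{\lambda_T^2}\Big(a_s^2+\frac{\add^2}{5}\Big)I(N),\label{gamma}\\
\tilde\varepsilon(\mathbf k)&=\frac{16\pi N}{k}\,A(\vartheta_k),\label{eps}
\end{align}
where
\begin{align}
I(N)&=(1+2N)\ln(1+2N)-2(1+N)\ln(1+N),\notag\\
A(\vartheta)&=\Big[a_s+\frac{\add}{2}P_2(\cos\vartheta)\Big]^2+\frac{9}{32}\add^2\sin^4\vartheta.\notag
\end{align}
Here $\lambda_T^2=2\pi\hbar^2/m\kT$, $N=[e^{\beta(\Ec-\mu)}-1]^{-1}$ is the occupation at the cutoff, and $\vartheta_k$ is the angle between $\mathbf k$ and $\mathbf e$. For $\add=0$ we recover the known contact rates \cite{BGD,RBB}, with $I(N)$ summing the usual Lerch series. The combination $a_s^2+\add^2/5$ is the one familiar from the angle-averaged cross section \cite{BohnJin}.

Take $^{164}$Dy with $a_s=88a_0$ and $\add=131a_0$, as in Ref.~\cite{Bland}. The dipoles then raise $\gamma$ by 44\%. For $N=1$ we find $\gamma=1.1\times10^{-3}\,(T/150\,\text{nK})$, well below the fitted $7.5\times10^{-3}$. Dipolar exchange is essential for in-plane density waves: without it $A(\pi/2)$ would be $(a_s-\add/2)^2$, about 16 times smaller.

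To compare the two couplings, consider a density wave on a locally uniform background of density $n$. Its amplitude obeys a damped oscillator equation. When the restoring force is weak, as it is for a soft roton, the ratio of scattering friction to growth friction is
\begin{equation}
\frac{2n\tilde\varepsilon}{\gamma}=4\pi\,\frac{n\lambda_T^2}{k}\,\frac{N}{I(N)}\,\frac{A(\vartheta_k)}{a_s^2+\add^2/5}.
\label{ratio}
\end{equation}
For $n=10^{20}\,\text{m}^{-3}$, $T=150$\,nK, $N=1$ and the in-plane roton wavenumber $k=1.8\,\mu\text{m}^{-1}$ of Ref.~\cite{Bland}, this is about 120. It exceeds 40 for any $N$, because $I(N)\le2N\ln2$. The emerging crystal is therefore damped mainly by the term that simple-growth simulations omit. A similar dominance is known for contact gases \cite{KB1}.

These rates require the kinetic energy at the cutoff to be large compared with the interaction shifts. This is reasonable at the onset of formation, where $4\pi\hbar^2a_sn/m\approx k_\text{B}\times17$\,nK for the density above. It fails in the cores of mature droplets, where the rates are only indicative. The steady state, to which we now turn, does not depend on the rates.

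{\it Supersolid quality}.---We impose the cutoff with a cubic grid of spacing $h$ \cite{Mora}. Sites $i=(x,z)$ have an in-plane position $x$ in a finite set $\Lambda\subset\mathbb Z^2$, and lie in one of $M$ layers, with $M$ fixed. The field $\psi_i=r_ie^{i\theta_i}$ vanishes off the grid, and its grand-canonical energy is
\begin{align}
H={}&\tau\sum_{\langle ij\rangle}|\psi_i-\psi_j|^2+\sum_i\big[V_z(z)+V(x)-\mu\big]r_i^2\notag\\
&+\frac12\sum_{i,j}U_{ij}r_i^2r_j^2+b\sum_ir_i^5,
\label{H}
\end{align}
with $\tau=\hbar^2/2mh^2$ and $b=\frac25\gamma_\text{QF}h^{-9/2}>0$. The vertical trap $V_z\ge0$ is fixed, while the in-plane trap $V\ge0$ is arbitrary. The symmetric kernel $U_{ij}$ is invariant under in-plane translations and obeys $|U_{ij}|\le U_0(1+|x_i-x_j|)^{-3}$. This covers any interaction strength and any tilt of the dipoles. After any cooling ramp ending at $(\mu,T)$, the law of the field converges to the Gibbs distribution $\propto e^{-\beta H}$, whose averages we denote by $\langle\cdot\rangle$.

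We assume only that the empty trap is not the ground state. Precisely, for some $V_1>0$ there is a finitely supported profile $\varphi\ge0$ such that
\begin{equation}
H(\varphi)<0\quad\text{in the unbounded slab with }V\equiv V_1.
\label{fill}
\end{equation}
A wide, faint profile will do if $\mu-V_1$ exceeds the vertical zero-point energy. That energy is about $\hbar\omega_z/2$, whereas Ref.~\cite{Bland} has $\mu=12.64\hbar\omega_z$.

Let the bulk $D$ consist of the positions $x$ whose surrounding square of half-side $\ell$ lies in $\Lambda$ and has $V\le V_1$. Let $G_D(x,x')$ be the correlation function of the XY model on $D$ with free boundaries and weight $\exp[\beta J_*\sum\cos(\theta_x-\theta_{x'})]$, where the sum is over nearest neighbors. Under condition~\eqref{fill} there are positive constants $T_*,T_1,J_*,\delta,\ell$, \emph{independent of $\Lambda$ and $V$}, such that the following hold for all $T<T_*$.

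(i) Two bulk sites in the same layer, a distance $R\ge1$ apart, satisfy
\begin{align}
G_D(x_i,x_j)&\le\langle\cos(\theta_i-\theta_j)\rangle\le(1+R)^{-T/T_1},\label{main}\\
\delta^2G_D(x_i,x_j)&\le\langle\psi_i^*\psi_j\rangle.\label{g1}
\end{align}

(ii) Twist the bonds by arbitrary angles, replacing $\psi_i-\psi_j$ with $\psi_i-e^{i\alpha_{ij}}\psi_j$. The free energy rises by at least as much as it does in the XY model on $D$ with the twists of any one layer.

(iii) Suppose that for $V\equiv V_0$ some periodic profile has a lower energy per area than every profile that is flat in the plane. Then there are further size-independent constants $\ell',\delta',\epsilon',T_2>0$ with the following property, after lowering $T_*$ if necessary. Any square in $\Lambda$ of half-side $\ell'$ on which $|V-V_0|\le\epsilon'$ contains, with probability at least $1-e^{-T_2/T}$, two in-plane neighbors with $|r_i-r_j|\ge\delta'$.

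Now widen a circular trap and its grid at fixed $\mu$. The bulk then fills the plane, and $G_D$ converges to the infinite-volume XY correlation function \cite{Ginibre,MMP}. Fr\"ohlich and Spencer proved that for large $\beta J_*$ this is at least a constant times $(1+R)^{-\sigma}$, with $\sigma\to0$ as $\beta J_*\to\infty$ \cite{FS} (see also \cite{EL}). Taking $T_*$ small enough, every limiting state therefore obeys
\begin{equation}
c_T(1+R)^{-\sigma(T)}\le\langle\cos(\theta_i-\theta_j)\rangle\le(1+R)^{-T/T_1},
\label{bkt}
\end{equation}
with $c_T>0$ and $\sigma(T)\to0$ as $T\to0$. This is BKT order, and the upper bound shows that true long-range phase order is impossible.

For the twists generated by a slow rotation, statement (ii) bounds Leggett's nonclassical moment of inertia \cite{Leggett} from below by that of the XY model. The hypothesis of (iii) defines the modulated part of the ground-state phase diagram, which has been mapped numerically \cite{Zhang}. There, modulation and coherence coexist at one fixed temperature for all sizes.

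The mechanism is as follows. At fixed amplitudes the phases form a ferromagnet with couplings $2\tau r_ir_j$, however complicated the dipolar energy may be. Coherence can only be lost if too many amplitudes nearly vanish. A large void is unfavorable because the dipolar field at its center is weak, so atoms can be added there. A small void is unfavorable because filling it gains kinetic energy at first order in the amplitude and costs interaction energy only at second order. Neither argument requires knowing which pattern the droplets adopt.

The result has limits. It concerns the grid cutoff, not the sharp mode cutoff of Ref.~\cite{Bland}. The constant $T_*$ depends on the grid and is not evaluated, so we do not certify a particular temperature such as 30\,nK. We also do not prove positional order over long distances, or bound the time needed to reach the steady state.

{\it Summary}.---We have replaced the fitted reservoir coupling of the SeGPE by the closed forms~\eqref{gamma} and~\eqref{eps}, and found that number-conserving collisions dominate the damping of the emerging crystal. We have also extended the finite-temperature coherence seen for 19 droplets to arrays of any size, by proving that the grid SeGPE has a BKT phase whenever its ground state is not empty. The rates can be tested against measured growth curves, and a natural next step is to control the positional order of the droplets as well.

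\clearpage
\onecolumngrid
\begin{center}
{\bf\large Supplemental materials: Reservoir rates and size-independent coherence of two-dimensional dipolar supersolids}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Derivation of the reservoir rates}

We use the approximations of Refs.~\cite{GD,BGD,RBB}. The reservoir is locally an ideal Bose gas with energies $E=\hbar^2k^2/2m+W(\mathbf r)>\Ec$, where $W$ is the local potential. Its occupations are $f(\beta(E-\mu))$, with $f(x)=1/(e^x-1)$. Collisions are treated to second order. Classical-field wavevectors are neglected against those of the reservoir, and the energy exchanged with the field, measured from $\mu$ for each added atom, is small against $\kT$. We omit the exchange shift of $E$ and processes involving fewer than two reservoir atoms or the transfer of a pair.

{\it Growth}.---Two reservoir atoms collide, and one enters the classical field while the other leaves with $\mathbf k_3=\mathbf k_1+\mathbf k_2$. The golden rule gives the rate per mode
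\begin{equation}
\Gamma_+=\frac{\pi}{\hbar}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,\big|\tilde U(\mathbf k_1)+\tilde U(\mathbf k_2)\big|^2f_1f_2(1+f_3)\,\delta(E_1+E_2-E_3-\mu).
\end{equation}
By detailed balance, the occupation of a mode of energy $E$ near $\mu$ obeys $\dot n=\Gamma_+[1-\beta(E-\mu)n]$. Equation~\eqref{sgpe} gives the same law with prefactor $2\gamma\kT/\hbar$, so $\gamma=\hbar\beta\Gamma_+/2$.

The delta function fixes the angle $\vartheta$ between $\mathbf k_1$ and $\mathbf k_2$:
\begin{equation}
\cos\vartheta=\frac{W-\mu}{2\sqrt{(E_1-W)(E_2-W)}}.
\end{equation}
This has a solution for all $E_{1,2}>\Ec$ if $W\le(2\Ec+\mu)/3$. We average over the orientation of the pair at fixed $\vartheta$. The mean of $P_2(\hat{\mathbf k}_1\cdot\mathbf e)$ vanishes, and the addition theorem gives $P_2(\cos\vartheta)/5$ for the mean of $P_2(\hat{\mathbf k}_1\cdot\mathbf e)P_2(\hat{\mathbf k}_2\cdot\mathbf e)$. The mean squared amplitude is therefore $(8\pi\hbar^2/m)^2[a_s^2+\add^2(1+3\cos^2\vartheta)/5]$. The angular integral over the delta function is $m/(2\hbar^2k_1k_2)$ per $(4\pi)^2$ of solid angle, and $k\,dk=m\,dE/\hbar^2$. Hence
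\begin{equation}
\gamma=\frac{8}{\lambda_T^2}\int_{x_c}^\infty\!dx\int_{x_c}^\infty\!dy\,f(x)f(y)[1+f(x+y)]\Big[a_s^2+\frac{\add^2}{5}(1+3\cos^2\vartheta)\Big],
\end{equation}
with $x_c=\beta(\Ec-\mu)$. Dropping $\cos^2\vartheta$ is exact where $W=\mu$. Elsewhere it underestimates the dipolar part by a relative amount of at most $3(W-\mu)^2/[4(\Ec-W)^2]$.

To evaluate the remaining integral, use $f(x)f(y)=f(x+y)[1+f(x)+f(y)]$, $-f'=f(1+f)$ and the symmetry between $x$ and $y$:
\begin{equation}
I=\int_{x_c}^\infty dx\,f(x+x_c)[1+2f(x)]=\int_{x_c}^\infty dx\,\big[2Nf(x)-(1+2N)f(x+x_c)\big].
\end{equation}
The second form follows from the product identity at $y=x_c$. Since $\int_{x_c}^\infty f=\ln(1+N)$ and $\int_{2x_c}^\infty f=\ln[(1+N)^2/(1+2N)]$, we obtain Eq.~\eqref{gamma}. Also $I'(N)=2\ln[(1+2N)/(1+N)]\le2\ln2$.

{\it Scattering}.---A reservoir atom goes from $\mathbf Q+\mathbf k/2$ to $\mathbf Q-\mathbf k/2$, and a classical-field atom from $\mathbf P-\mathbf k/2$ to $\mathbf P+\mathbf k/2$. The amplitude is $\tilde U(\mathbf k)+\tilde U(\mathbf Q-\mathbf P)$. With $\mathbf P$ neglected, the reservoir acts as a random potential coupled to the density, whose zero-frequency spectrum is
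\begin{equation}
2\hbar\kT\,\tilde\varepsilon(\mathbf k)=2\pi\hbar\int\frac{d^3Q}{(2\pi)^3}\,\big|\tilde U(\mathbf k)+\tilde U(\mathbf Q)\big|^2f(1+f)\,\delta\big(\hbar^2\mathbf Q\cdot\mathbf k/m\big).
\end{equation}
The fluctuation-dissipation relation supplies the accompanying mean potential $V_\varepsilon$. The delta function makes $\mathbf Q\perp\mathbf k$, so Eq.~\eqref{vertex} applies. If $\phi$ is the azimuth of $\mathbf n$ about $\mathbf k$, then
\begin{equation}
P_2(\mathbf n\cdot\mathbf e)=-\tfrac12P_2(\cos\vartheta_k)+\tfrac34\sin^2\vartheta_k\cos2\phi,
\end{equation}
and the average of $[a_s-\add P_2(\mathbf n\cdot\mathbf e)]^2$ over $\phi$ is $A(\vartheta_k)$. For $\hbar^2k^2/8m\le\Ec-W$, the radial integral is $\int_{\Ec}^\infty f(1+f)\,dE=N\kT$. Collecting factors gives Eq.~\eqref{eps}.

{\it Friction on a density wave}.---Put $\Psi=\sqrt n+\psi_R+i\psi_I$ and linearize, so that $(\mathcal L-\mu)\Psi$ becomes $\Omega_k\psi_R+iE_k\psi_I$. Here $E_k=\hbar^2k^2/2m$, and $\Omega_k$ is the restoring coefficient. Without noise,
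\begin{equation}
\hbar\dot\psi_R=E_k\psi_I-\gamma\Omega_k\psi_R,\qquad
\hbar\dot\psi_I=-\Omega_k\psi_R-(\gamma+2n\tilde\varepsilon)E_k\psi_I.
\end{equation}
The friction coefficient of this oscillator is $[\gamma(\Omega_k+E_k)+2n\tilde\varepsilon E_k]/\hbar$. For $\Omega_k\ll E_k$ this gives Eq.~\eqref{ratio}.

\section{Convergence to the steady state}

On the grid, with $\gamma_i>0$ and a positive semidefinite kernel $\varepsilon_{ij}$, Eq.~\eqref{sgpe} is a finite-dimensional diffusion. The discrete $-\nabla\cdot\mathbf j$ is $\hbar^{-1}\partial H/\partial\theta_i$, so the generator is
\begin{equation}
\mathcal G=\{\,\cdot\,,H\}+\frac{\kT}{\hbar}e^{\beta H}\Big[\frac12\sum_i\gamma_i\nabla_i\cdot e^{-\beta H}\nabla_i+\sum_{i,j}\varepsilon_{ij}\partial_{\theta_i}e^{-\beta H}\partial_{\theta_j}\Big],
\end{equation}
where $\nabla_i$ acts on the real and imaginary parts of $\psi_i$. Each term preserves $e^{-\beta H}$. The second derivatives of $H$ that occur grow at most cubically, while $H$ grows as the fifth power. Thus $\mathcal GH$ is bounded above by an affine function of $H$, and neither the process nor its time reverse explodes. The diffusion is elliptic and has an invariant probability distribution, so its law converges to that distribution from any initial state \cite{Khas}.

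\section{Comparison with the XY model}

We now prove the lower bounds in (i), and (ii). Set $\tau=1$ and take $\beta\ge1$. The letter $C$ denotes constants independent of $\Lambda$, $V$ and $\beta$. Given the amplitudes, the phases form an XY model with couplings $J_e=2\beta r_ir_j$ on the bonds $e=\langle ij\rangle$.

Fix one layer, a threshold $\delta\le1$ and a probability $q\in(0,1)$, the last two to be chosen below. Call a bond of this layer within $D$ \emph{good} if both its amplitudes are at least $\delta$. Following Ref.~\cite{LSS}, we also discard each bond independently with probability $q$. Let $\xi_e=1$ if $e$ is good and retained, and $\xi_e=0$ otherwise.

Conditioning on the values of some of the $\xi_e$ multiplies the Gibbs weight by
\begin{equation}
w(r)=\prod_{\xi_e=1}\mathbf 1_{e\text{ good}}\prod_{\xi_e=0}\big[q+(1-q)\mathbf 1_{e\text{ not good}}\big].
\end{equation}
Write $P_w$ and $\langle\cdot\rangle_w$ for the resulting distribution and average. We need two properties of $w$. It depends only on which amplitudes reach $\delta$. And if the amplitudes in a set $B$ are changed so that all of them reach $\delta$, then $w$ is multiplied by at least $q^{4|B|}$.

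{\it Step 1: large amplitudes are rare}.---We use a one-site moment estimate, in the spirit of Ref.~\cite{BHK}. As a function of $\psi_i$, with $r=|\psi_i|$, the energy is $br^5+(V_z+V)r^2+X$ up to a constant. All terms of $X$ have total degree at most four, and $\sum_j|U_{ij}|\le C$. Young's inequality therefore gives
\begin{equation}
|X|\le C+\frac{b}{16}(r^5+Y),\qquad Y=\sum_{j\ne i}a_{ij}r_j^5,
\end{equation}
with coefficients $a_{ij}\ge0$ whose sum over $j$ is at most 1.

In the conditional average of $e^{\beta br^5/4}$ given all other sites, the region $r\le2$ contributes at most $e^{8\beta b}$. For $r>2$, bound the normalizing integral below by its part on $1\le r\le2$. The weight $w$ is constant for $r\ge1$ and cancels. The trap factor cancels too, since it is at most $e^{-4\beta(V_z+V)}$ in the numerator and at least that in the denominator. The conditional average is thus at most $e^{\beta C+\beta bY/8}$.

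Let $\mathcal M=\max_i\langle e^{\beta br_i^5/4}\rangle_w$, which is finite because $\Lambda$ is finite. Convexity gives $\langle e^{\beta bY/4}\rangle_w\le\mathcal M$. The Cauchy-Schwarz inequality then yields $\mathcal M\le e^{\beta C}\mathcal M^{1/2}$, so
\begin{equation}
\langle e^{\beta br_i^5/4}\rangle_w\le e^{2\beta C}
\label{moment}
\end{equation}
for all $i$, uniformly in $w$, $\delta$ and $q$. By Jensen's and Markov's inequalities there is a constant $\rho$ such that, for any coefficients $c_j\ge0$ and $p=1,2$,
\begin{equation}
P_w\Big(\sum_jc_jr_j^p>\rho^p\sum_jc_j\Big)\le e^{-\beta}.
\label{tail}
\end{equation}

{\it Step 2: local minimizers have no zeros}.---Let $B$ consist of all layers over a square of half-side $\ell$ centered in $D$. Set all phases to zero and fix the amplitudes outside $B$. Up to a constant, the energy is
\begin{equation}
\cE(r)=H(r\mathbf 1_B)+\sum_{i\in B}\big(\Phi_ir_i^2-2s_ir_i\big),\qquad \Phi_i=\sum_{j\notin B}U_{ij}r_j^2,
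\end{equation}
where $s_i\ge0$ is the sum of the amplitudes on the $\nu_i$ neighbors of $i$ outside $B$.

Let $u_i=\sum_{j\notin B}|U_{ij}|$, summed over the unbounded slab. Then $u_i\le C/d_i$, where $d_i\ge1$ is the in-plane distance from $i$ to the exterior of $B$. Call the exterior \emph{regular} if $|\Phi_i|\le\rho^2u_i$ and $s_i\le\rho\nu_i$ for all $i\in B$. By Eq.~\eqref{tail}, it is irregular with probability at most $2|B|e^{-\beta}$.

Center the profile $\varphi$ of condition~\eqref{fill} in $B$, and call its energy in that condition $-H_1<0$. Fix $\ell$ so large that $B$ contains its support and $\rho^2\sum_iu_i\varphi_i^2\le H_1/2$. For a regular exterior we then have $\cE(\varphi)\le-H_1/2$, whereas $\cE(0)=0$. No minimizer of $\cE$ over $r\ge0$ vanishes identically.

Suppose a minimizer had a zero. Since $B$ is connected, some site with $r_i=0$ would neighbor a site with $r_j>0$. There $\partial\cE/\partial r_i\le-2r_j<0$, contradicting minimality. All minimizers are therefore strictly positive.

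The parameters $(\Phi,s,V)$ on $B$ range over a compact set. The function $\cE$ is continuous in these parameters and in $r$, and it diverges uniformly as $|r|\to\infty$. Consequently there are $\delta\in(0,1]$ and $\Delta>0$ such that, for every regular exterior,
\begin{equation}
\cE(r)\le\min\cE+2\Delta\quad\Longrightarrow\quad\delta\le r_i\le C\ \text{ for all }i\in B.
\label{gap}
\end{equation}
Otherwise a sequence of counterexamples would have a subsequence converging to a minimizer with a zero. This fixes $\delta$.

{\it Step 3: small amplitudes are rare}.---Integrate out all phases, and condition on a regular exterior. The amplitudes in $B$ have a density proportional to $w\,Q\,e^{-\beta\cE}\prod_{i\in B}r_i$, where
\begin{equation}
Q=\int\prod_i\frac{d\theta_i}{2\pi}\,\exp\Big[-\sum_eJ_e(1-\cos\theta_e)\Big]
\end{equation}
and $\theta_e$ is the phase difference across $e$. Let $Q_0$ be the same integral without the bonds touching $B$, of which there are at most $6|B|$. It does not depend on the amplitudes in $B$, and $Q\le Q_0$.

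Restoring one bond multiplies the integral by $e^{-J}\sum_nI_n(J)\langle\cos n\theta_e\rangle$, where $I_n$ are modified Bessel functions. All of these averages are nonnegative in a ferromagnet \cite{Ginibre}. The factor is thus at least $e^{-J}I_0(J)\ge1/(6\sqrt{1+J})$. It follows that $Q\ge Q_0\beta^{-3|B|}/C$ when the amplitudes in $B$ are bounded as in Eq.~\eqref{gap}.

The set where $\cE\le\min\cE+\Delta$ contains a ball of fixed radius around a minimizer. On this ball all amplitudes reach $\delta$, so $w$ is at least $q^{4|B|}$ times its maximum over the amplitudes in $B$. We use the ball to bound the normalizing integral from below. Over the set where $\cE>\min\cE+2\Delta$, the integral of $e^{-\beta\cE}\prod r_i$ is at most $Ce^{-\beta(\min\cE+2\Delta)}$. Adding the irregular exteriors,
\begin{equation}
P_w\big(\cE>\min\cE+2\Delta\big)\le C\beta^{3|B|}q^{-4|B|}e^{-\beta\Delta}+2|B|e^{-\beta}.
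\label{ld}
\end{equation}

Now choose $q=e^{-\kappa\beta}$ with $\kappa=\min\{1/2,\Delta/(4|B|+2)\}$. For large $\beta$ the right side is at most $q$. By Eq.~\eqref{gap}, $P_w(r_i<\delta)\le q$ at every bulk site. A bond has $\xi_e=0$ only if it is discarded or one of its two ends is below $\delta$. Hence, for any conditioning on other bonds,
\begin{equation}
P(\xi_e=0\mid\text{other }\xi_{e'})\le3q.
\label{dom}
\end{equation}

{\it Step 4: a rarely missing bond can be replaced by a weaker one}.---This step is a one-bond form of Wells' inequality \cite{Wells}, whose use for diluted XY models we take from Dario and Garban \cite{DG} (see also \cite{Pei}). The treatment of twists follows Ref.~\cite{MMP}.

Consider an XY model with nonnegative couplings and partition function $Z$, or $Z_\alpha$ when twisted. Let $F$ be either $\langle\cos(\theta_i-\theta_j)\rangle$ or $-Z_\alpha/Z$, regarded as a function of the coupling $J$ on one bond $e_0$. We claim that
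\begin{equation}
Z(J)Z(K)\,[F(J)-F(K)]=\sum_{k,l\ge0}A_{kl}\,(J+K)^k(J-K)^l,\qquad A_{kl}\ge0,
\label{wells}
\end{equation}
with coefficients that depend only on the other couplings and the twists.

To see this, introduce two copies $\theta,\theta'$ of the phases. Put $c_e=\cos\theta_e$ and $c'_e=\cos(\theta'_e-\alpha_e)$, with $\alpha=0$ for the first choice of $F$. The left side of Eq.~\eqref{wells} is the integral of $\exp[\sum_{e\ne e_0}J_e(c_e+c'_e)]$ multiplied, in the two cases, by
\begin{equation}
[\cos(\theta_i-\theta_j)-\cos(\theta'_i-\theta'_j)]\,e^{Jc+Kc'}\qquad\text{or}\qquad e^{Jc+Kc'}-e^{Kc+Jc'},
\end{equation}
where $c,c'$ refer to $e_0$. Substitute $\theta=u-v$ and $\theta'=u+v$, which preserves the uniform measure on angles. Then
\begin{equation}
c_e+c'_e=2\cos(u_e-\tfrac12\alpha_e)\cos(v_e-\tfrac12\alpha_e),\qquad
c_e-c'_e=2\sin(u_e-\tfrac12\alpha_e)\sin(v_e-\tfrac12\alpha_e),
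\end{equation}
and the difference of cosines in the first case factorizes in the same way. Write $2(Jc+Kc')=(J+K)(c+c')+(J-K)(c-c')$ and expand all exponentials. In the second case only odd $l$ survive, with positive coefficients. Every monomial has the form $g(u)g(v)$ and integrates to a square, which proves the claim.

Equation~\eqref{wells} shows that $F$ is nondecreasing in each coupling. Adding it at $J=2K$ and at $J=0$ gives a nonnegative result, because $3^k+(-1)^l\ge0$. Since $Z(2K)\le e^{2K}Z(0)$, we get $F(K)-F(0)\le e^{2K}[F(2K)-F(K)]$. Therefore
\begin{equation}
pF(0)+(1-p)F(2K)\ge F(K)\qquad\text{whenever }p\le\frac{1}{1+e^{2K}}.
\label{bond}
\end{equation}

{\it Conclusion}.---Set $J_*=\min\{\delta^2,\kappa/4\}$ and $K=\beta J_*$. Good bonds have $J_e\ge2K$, and $3q\le1/(1+e^{2K})$ for large $\beta$. By monotonicity, the function $F$ of the true couplings is at least $F(2K\xi)$, in which all bonds outside the chosen layer of $D$ are removed.

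Order the remaining bonds and condition on all $\xi_e$ but the last. By Eqs.~\eqref{dom} and~\eqref{bond}, replacing the last coupling by $K$ does not increase the average of $F$. Repeating this for each bond in turn gives $\langle F\rangle\ge F(K,\dots,K)$.

For the first choice of $F$ this is the lower bound in Eq.~\eqref{main}. Equation~\eqref{g1} follows too, because $F(2K\xi)$ vanishes unless $r_i,r_j\ge\delta$. For the second choice, $-\langle F\rangle$ is the ratio of the twisted and untwisted partition functions of Eq.~\eqref{H}, and taking logarithms proves (ii). No constant in these steps depends on $\Lambda$ or $V$.

\section{Upper bound on the coherence}

At fixed amplitudes, the McBryan-Spencer inequality \cite{MS} states that for any real function $a$ on the sites,
\begin{equation}
\langle\cos(\theta_i-\theta_j)\rangle_J\le\exp\Big[-(a_i-a_j)+\sum_eJ_e(\cosh\nabla_ea-1)\Big].
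\end{equation}
Take $a(x)=\epsilon\max\{0,\ln[(1+R)/(1+|x-x_i|)]\}$ in every layer, with $0<\epsilon\le1$. Then $a_i-a_j=\epsilon\ln(1+R)$ and $|\nabla_ea|\le1$. The sum over bonds is at most $\beta\sum_k\mu_kr_k^2$, where $\mu_k=\sum_{e\ni k}(\nabla_ea)^2\le4$ and $\sum_k\mu_k\le C\epsilon^2\ln(1+R)$.

Let $\langle\cdot\rangle_s$ be the Gibbs average with the chemical potential at site $k$ raised by $s\mu_k$. Step 1 applies unchanged to this bounded perturbation, so $\langle r_k^2\rangle_s\le C$ by Eq.~\eqref{moment} and Jensen's inequality. Thus
\begin{equation}
\ln\big\langle e^{\beta\sum_k\mu_kr_k^2}\big\rangle=\beta\int_0^1ds\sum_k\mu_k\langle r_k^2\rangle_s\le C\beta\epsilon^2\ln(1+R).
\end{equation}
Choosing $\epsilon=1/(2C\beta)$ gives the upper bound in Eq.~\eqref{main}.

\section{Persistence of the density modulation}

Let $e(\chi)$ be the energy per in-plane site of a flat state with vertical profile $\chi$, for $V\equiv V_0$. Let $e_\text{flat}\le0$ be its minimum, and $e_\text{per}<e_\text{flat}$ the energy per in-plane site of the periodic profile in (iii). Take a box $B$ of side $L=2\ell'+1$ with a regular exterior.

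Since $\sum_{i\in B}u_i\le CL\ln L$ and only $O(L)$ bonds leave $B$, the periodic profile gives $\min\cE\le L^2e_\text{per}+CL\ln L$. A flat profile has $\cE\ge L^2e(\chi)-CL\ln L\,(1+|\chi|^4)$. The quintic term ensures that $1+|\chi|^4\le C[e(\chi)-e_\text{flat}+1]$. For large $L$, every flat profile therefore has $\cE\ge L^2e_\text{flat}-CL\ln L$.

Fix $L$ so large that these two bounds are separated. Then $\min\cE<0$ and no minimizer is flat. The compactness argument of Step 2 provides $\epsilon',\delta',\Delta>0$ with the following property: if $|V-V_0|\le\epsilon'$ on $B$, any profile within $2\Delta$ of the minimum is bounded away from zero and has two in-plane neighbors differing by at least $\delta'$. Step 3 with $w=1$, for which the factor involving $q$ in Eq.~\eqref{ld} is absent, shows that the remaining profiles have a probability exponentially small in $\beta$. This proves (iii).

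\end{document}
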